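\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title{Homotopy rigidity of compact Lie $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the semisimple compact Lie 2-groups for which every self-equivalence of the classifying space comes from a smooth automorphism. The group $\String(n)$ has this property exactly when $n\geq 6$. In that range we classify all self-maps of $B\String(n)$, and show that every principal bundle over it with compact connected structure group descends uniquely to $B\Spin(n)$. We also construct inequivalent compact Lie 2-groups with homotopy equivalent classifying spaces.
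\end{abstract}

\section{Introduction}

A compact connected Lie group $G$ can be studied through its Lie algebra or through its classifying space $BG$. The second loses nothing. Notbohm \cite{N2} proved that $BG$ determines $G$, and Jackowski, McClure and Oliver \cite{JMO2} proved that every self-equivalence of $BG$ is induced by an automorphism of $G$. For simple $G$ they classified all self-maps of $BG$ \cite{JMO1}.

Lie 2-algebras \cite{BC} and Lie 2-groups were developed largely in order to give a smooth meaning to the string group, which was first known as a homotopy type \cite{BCSS,H,SP}. Lang, Liu and Sheng \cite{LLS} integrated the derivations of a Lie 2-algebra to its automorphism 2-group, and computed the result for the string Lie 2-algebra. In rational homotopy theory, derivations also describe homotopy automorphisms \cite{La}. It is then natural to ask whether the automorphisms supplied by Lie theory are all the symmetries of a space such as $B\String(n)$, and whether this space determines the 2-group. Rational homotopy theory cannot decide this, since $B\String(3)$ is rationally contractible.

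In this paper we answer both questions for semisimple compact Lie 2-groups, that is, those whose classifying space is 2-connected with finite $\pi_3$. Such a 2-group $\G$ is given by a simply connected compact Lie group $G$ and a lattice of levels $M\subset H^4(BG;\Z)$. We prove a dichotomy (Theorem \ref{thm:main}). Outside an explicit list of exceptions, all caused by simple factors of rank at most two, $B\G$ determines $\G$ and every self-equivalence of $B\G$ is induced by an automorphism of $\G$. In each exceptional case $B\G$ has uncountably many self-equivalences. The exceptions also contain arbitrarily large families of inequivalent 2-groups with one classifying space (Example \ref{ex:nonunique}), so Notbohm's theorem does not extend to all compact Lie 2-groups.

The positive half follows from a descent theorem (Theorem \ref{thm:descent}), which applies to higher extensions of any compact connected group. It gives a condition on the rational cohomology under which every principal bundle on the classifying space comes from $BG$. For the string group of a simple $G$, the condition is the irreducibility of the isotropic cone of the Killing form in a complex Cartan subalgebra. This is why the threshold is rank three.

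We use several deep results on maps between classifying spaces, which are stated in Section 2. That the base can be recovered after completion at one prime is also a known principle. It is the idea of Neisendorfer's localization theorem \cite{Ne}, applied to connected covers by McGibbon and M\o ller \cite{MM} and to covers of classifying spaces by Castellana, Crespo and Scherer \cite{CCS}. The new point is to decide when the maps found at the different primes fit together. We do not treat disconnected groups, and the descent theorem assumes that the odd rational cohomology vanishes.

Section 2 fixes notation. Section 3 studies maps at one prime and explains how to assemble them. Section 4 proves the descent theorem, and Section 5 proves the dichotomy. Section 6 applies the results to string and fivebrane groups and gives the counterexample to uniqueness.

\section{Preliminaries}

$\bullet$ {\bf Compact Lie 2-groups}

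Lie 2-groups are understood in the sense of \cite{SP}. We call a Lie 2-group $\G$ {\bf compact} if it is an extension of a compact Lie group $G$ by the stack $[\mathrm{pt}/A]$, with $A$ a compact abelian Lie group. There is then a fibration $B^2A\to B\G\to BG$. Since $\pi_2G=0$, the space $B\G$ is 2-connected exactly when $G$ is connected and simply connected and $A$ is a torus. In this case we call $\G$ {\bf simply connected}, and put $\Lambda=\pi_1A$.

By \cite{SP}, central extensions of a compact group $G$ by $[\mathrm{pt}/A]$, for $A$ a torus, are classified by a class
$$\alpha\in H^4(BG;\Lambda)=\Hom(\Lambda^*,H^4(BG;\Z)).$$
The automorphisms of an extension are classified by $H^3(BG;\Lambda)$, which vanishes for simply connected $G$. The space $B\G$ is the homotopy fibre of $\alpha:BG\to K(\Lambda,4)$.

\begin{defi}
A simply connected compact Lie $2$-group is {\bf semisimple} if $\alpha:\Lambda^*\to H^4(BG;\Z)$ is injective, or equivalently if $\pi_3(B\G)$ is finite. We then write $\G=(G,M)$, where $M=\alpha(\Lambda^*)$.
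\end{defi}

Every subgroup $M\subset H^4(BG;\Z)$ occurs. For $G$ simple and $M=H^4(BG;\Z)$ one obtains $\String(G)$. By the classification just recalled, isomorphism classes of equivalences $(G,M)\to(G',M')$ correspond to isomorphisms $\varphi:G\to G'$ with $\varphi^*M'=M$. We denote by $\Out(\G,\G')$ the set of these modulo conjugation in $G'$, and put $\Out(\G)=\Out(\G,\G)$.

\medskip\noindent
$\bullet$ {\bf Maps between classifying spaces}

Spaces have the homotopy type of CW complexes. We write $[X,Y]$ for the set of free homotopy classes of maps, $\Eq(X,Y)$ for the subset of equivalences, and $Y_p$ for the $p$-completion. If $X$ and $Y$ are simply connected of finite type, then $[X_p,Y_p]=[X,Y_p]$. A map $u:X\to Y_p$ induces $u^*:H^*(Y;\Z_p)\to H^*(X;\Z_p)$, and likewise with coefficients in $\Q_p$.

For a compact connected Lie group $G$ with maximal torus $T$ and Weyl group $W_G$, put $V_G=\pi_1T\otimes\Q$ and
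$$R_G=H^*(BG;\Q)=\Q[V_G]^{W_G}.$$
This is a polynomial ring on generators of even degree. In the following statement $G$ and $H$ are compact connected Lie groups.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[\rm(a)] {\rm\cite{Mi}} For a finite group $\pi$, the pointed mapping space $\Map_*(B\pi,H_p)$ is weakly contractible.
\item[\rm(b)] {\rm(Zabrodsky's lemma, see \cite{D})} Let $F\to E\to B$ be a fibration of connected spaces, and let $Z$ be connected with $\Map_*(F,Z)$ weakly contractible. Then $\Map(B,Z)\to\Map(E,Z)$ is a weak equivalence.
\item[\rm(c)] {\rm\cite{DZ,N1}} For every map $h:BG\to BH_p$ there is a linear map $g:V_G\otimes\Q_p\to V_H\otimes\Q_p$ such that $h^*F=F\circ g$ for all $F\in R_H$.
\item[\rm(d)] {\rm\cite{Su,W}} For $\lambda\in\Z_p^\times$ there is a self-equivalence $\psi^\lambda$ of $BG_p$ which acts on $H^{2j}(BG;\Q_p)$ by $\lambda^j$.
\item[\rm(e)] {\rm\cite{N2,JMO2}} The assignment $\varphi\mapsto B\varphi$ is a bijection from the conjugacy classes of isomorphisms $G\to H$ to $\Eq(BG,BH)$.
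\item[\rm(f)] {\rm\cite{JMO1}} If $G$ is simple, every essential self-map of $BG$ is homotopic to $\psi^k\circ B\varphi$ for a unique $\varphi\in\Out(G)$ and a unique integer $k\geq1$ prime to $|W_G|$. Here $\psi^k:BG\to BG$ is the unstable Adams operation, and all these pairs occur.
\end{enumerate}
\end{thm}

\section{Maps at one prime}

\begin{defi}
Let $G$ be a compact connected Lie group. A fibration $q:X\to BG$ is {\bf admissible} if its fibre is simply connected, has finite $\pi_2$, and has finitely many nonzero homotopy groups, all finitely generated.
\end{defi}

The map $B\G\to BG$ is admissible for every compact Lie 2-group with $G$ connected. So is the map to $BG$ from any of its connected covers, if $G$ is simply connected. The total space of an admissible fibration is simply connected and of finite type.

\begin{pro}\label{pro:local}
For an admissible fibration $q:X\to BG$ and a compact connected Lie group $H$, composition with $q$ is a bijection $[BG,BH_p]\to[X,BH_p]$.
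\end{pro}
\begin{proof}
Call a connected space $P$ null if $\Map_*(P,BH_p)$ is weakly contractible. By Theorem \ref{thm:known}(b), it is enough to prove that the fibre of $q$ is null.

Suppose that $P$ is a connected topological group with $\Map_*(P,H_p)$ weakly contractible. The bar filtration of $BP$ has quotients $\Sigma^jP^{\wedge j}$, $j\geq1$, and
$$\Map_*(\Sigma^jP^{\wedge j},BH_p)\simeq\Map_*\big(\Sigma^{j-1}P^{\wedge(j-1)},\Map_*(P,H_p)\big)\simeq *.$$
Hence $BP$ is null. Looping shows that $\Map_*(BP,H_p)$ is weakly contractible, so the argument can be repeated when $P$ is abelian.

By Theorem \ref{thm:known}(a) we may start with $P=K(\pi,1)$ for a finite abelian group $\pi$. We may also start with $P=K(\Z,2)$, which is mod $p$ equivalent to the homotopy colimit of the spaces $B\Z/p^j$. Thus $K(\pi,n)$ is null for $n\geq2$, and $K(\Z,n)$ is null for $n\geq3$. By Theorem \ref{thm:known}(b), a fibration with null base and null fibre has null total space. The Postnikov tower of the fibre of $q$ now gives the result.
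\end{proof}

Let $q':X'\to BG'$ be a second admissible fibration. Every map $f:X_p\to X'_p$ then covers a unique homotopy class
\begin{equation}\label{eq:bar}
\bar f:BG_p\longrightarrow BG'_p,\qquad q'_p\circ f\simeq\bar f\circ q_p.
\end{equation}
By uniqueness, $f\mapsto\bar f$ preserves identities and compositions. In particular it takes equivalences to equivalences.

To assemble maps given at the different primes, we use the following standard consequence of Sullivan's arithmetic square.

\begin{lem}\label{lem:hasse}
Let $X,Y$ be simply connected spaces of finite type. Assume that $H^{\rm odd}(X;\Q)=0$, and that $H^*(Y;\Q)$ is polynomial on finitely many even generators. Then
$$[X,Y]\longrightarrow\prod_p[X,Y_p]$$
is injective. A family $(u_p)$ lies in its image if and only if there is a homomorphism $\gamma:H^*(Y;\Q)\to H^*(X;\Q)$ with $u_p^*=\gamma\otimes\Q_p$ for all $p$.
\end{lem}
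\begin{proof}
Choose integral classes $y_j$, of degrees $n_j$, which are polynomial generators over $\Q$. They define a rational equivalence $Y\to\prod_jK(\Z,n_j)$. With $\mathbb A=\widehat\Z\otimes\Q$, the arithmetic square \cite{Su} exhibits $Y$ as the homotopy pullback of
$$\prod_pY_p\longrightarrow\prod_jK(\mathbb A,n_j)\longleftarrow\prod_jK(\Q,n_j).$$
Apply $\Map(X,-)$. Every component of the middle mapping space has fundamental group $\prod_jH^{n_j-1}(X;\mathbb A)=0$. Therefore $[X,Y]$ is the pullback of the three sets of components. Since $H^*(X;\Q)$ injects into $H^*(X;\mathbb A)$, this pullback is the set of families $(u_p)$ for which, for each $j$, all the classes $u_p^*y_j$ come from one rational class.
\end{proof}

\section{Descent of principal bundles}

\begin{defi}
Let $q:X\to BG$ be admissible. Its {\bf support} is the common zero set $Z\subset V_G\otimes\C$ of the ideal
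$$J=\ker\big(q^*:R_G\to H^*(X;\Q)\big).$$
We call $q$ {\bf spanning} if some irreducible subvariety of $Z$ spans $V_G\otimes\C$.
\end{defi}

\begin{thm}\label{thm:descent}
Let $q:X\to BG$ be admissible and spanning, with $H^{\rm odd}(X;\Q)=0$. Then for every compact connected Lie group $H$, the map
$$q^*:[BG,BH]\longrightarrow[X,BH]$$
is a bijection.
\end{thm}
\begin{proof}
If $hq\simeq h'q$, then $h$ and $h'$ agree at every prime by Proposition \ref{pro:local}, and so $h\simeq h'$ by Lemma \ref{lem:hasse}. For surjectivity, fix $u:X\to BH$. There are three steps.

\medskip
$\bullet$ Step 1: descent at each prime. By Proposition \ref{pro:local}, the completion of $u$ at $p$ is $h_p\circ q$ for some $h_p:BG\to BH_p$. By Theorem \ref{thm:known}(c), $h_p^*F=F\circ g_p$ for a linear map $g_p$ over $\Q_p$.

For a field embedding $\iota:\Q_p\to\C$, let $g_{p,\iota}:V_G\otimes\C\to V_H\otimes\C$ be the scalar extension of $g_p$. For $F\in R_H$ we have $F\circ g_{p,\iota}\in R_G\otimes\C$ and
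\begin{equation}\label{eq:indep}
q^*(F\circ g_{p,\iota})=u^*F\qquad\text{in }H^*(X;\C).
\end{equation}
The right-hand side depends neither on $p$ nor on $\iota$.

\medskip
$\bullet$ Step 2: comparison of the primes. Let $g$ and $g'$ be two of the maps $g_{p,\iota}$. By \eqref{eq:indep}, the polynomial $F\circ g-F\circ g'$ lies in $J\otimes\C$ for every $F\in R_H$, and hence vanishes on $Z$. Invariant polynomials separate the orbits of a finite group. It follows that
$$Z\subset\bigcup_{w\in W_H}\ker(g'-wg).$$
Let $Z_0\subset Z$ be irreducible and spanning. Being irreducible, it lies in one of these finitely many subspaces. Being spanning, it forces $g'=wg$ for that $w$. (Adams and Mahmud \cite{AM} argue in this way with a whole Cartan subalgebra in place of $Z_0$.)

Thus the homomorphism
$$\gamma_\C:R_H\longrightarrow R_G\otimes\C,\qquad F\longmapsto F\circ g_{p,\iota},$$
is independent of $p$ and $\iota$. Replacing $\iota$ by $\sigma\iota$ shows that its values are fixed by every field automorphism $\sigma$ of $\C$. The fixed field of all these automorphisms is $\Q$. So $\gamma_\C$ comes from a homomorphism $\gamma:R_H\to R_G$, and $h_p^*=\gamma\otimes\Q_p$ for every $p$.

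\medskip
$\bullet$ Step 3: assembly. By Lemma \ref{lem:hasse}, there is a map $h:BG\to BH$ with completions $h_p$. The maps $u$ and $hq$ agree at every prime. Lemma \ref{lem:hasse}, now applied to $X$, gives $u\simeq hq$.
\end{proof}

\begin{cor}\label{cor:cover}
Let $q:X\to BG$ be as in Theorem \ref{thm:descent}, and let $q':X'\to BG'$ be any admissible fibration. For every homotopy equivalence $f:X\to X'$ there is an isomorphism $\varphi:G\to G'$, unique up to conjugation, with $q'f\simeq B\varphi\circ q$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:descent}, $q'f\simeq hq$ for a unique $h:BG\to BG'$. The completion of $h$ at $p$ is the map \eqref{eq:bar} associated with $f_p$, so it is an equivalence. Hence $h$ is an equivalence, and Theorem \ref{thm:known}(e) applies.
\end{proof}

\section{The automorphisms of a semisimple compact Lie 2-group}

Let $\G=(G,M)$ be semisimple, and let $q:B\G\to BG$ be the projection. Write $G=G_1\times\cdots\times G_s$ with simple factors, and accordingly $V_G\otimes\C=\bigoplus_iV_i$. The group $H^4(BG;\Z)$ has a basis $\kappa_1,\ldots,\kappa_s$, where $\kappa_i$ is a nondegenerate quadratic form on $V_i$. These classes can be taken as part of a system of polynomial generators of $R_G$. Consequently
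\begin{equation}\label{eq:coh}
H^*(B\G;\Q)=R_G/(M)
\end{equation}
is again polynomial on even generators. Let $\bar\kappa_i$ be the image of $\kappa_i$ in this ring.

\begin{defi}
We call $\G$ {\bf exceptional} if one of the following holds:
\begin{enumerate}
\item[\rm(E1)] $\bar\kappa_i=0$ for a factor $G_i$ of rank one or two;
\item[\rm(E2)] $\bar\kappa_i=c\,\bar\kappa_j\neq0$ for two different factors $G_i,G_j$ of rank one and some $c\in\Q$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:lift}
Let $\G=(G,M)$ and $\G'=(G',M')$ be semisimple.
\begin{enumerate}
\item[\rm(i)] Composition with $q'$ embeds $[B\G,B\G']$ in $[B\G,BG']$. A map of the form $hq$, with $h:BG\to BG'$, lies in the image if and only if $h^*M'\subset M$.
\item[\rm(ii)] The assignment $f\mapsto\bar f$ is a bijection from $[B\G_p,B\G'_p]$ to the set of $h\in[BG_p,BG'_p]$ with $h^*(M'\otimes\Z_p)\subset M\otimes\Z_p$.
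\end{enumerate}
\end{lem}
\begin{proof}
The fibration $q'$ is principal, with fibre $K(\Lambda',3)$ and class $\alpha'$. So a map $u:B\G\to BG'$ lifts exactly when $u^*\alpha'=0$, and $H^3(B\G;\Lambda')$ acts transitively on the homotopy classes of lifts. This group vanishes, because $B\G$ is 2-connected with finite $H_3$. By the Serre exact sequence, the kernel of $q^*$ on $H^4(BG;\Z)$ is $M$. This proves (i).

The same argument works with coefficients in $\Z_p$. Combined with Proposition \ref{pro:local}, it proves (ii).
\end{proof}

In particular, an element $\varphi\in\Out(\G,\G')$ induces the unique homotopy class $B\G\to B\G'$ covering $B\varphi$, and this class is an equivalence.

\begin{lem}\label{lem:span}
If $\G$ is not exceptional, then $q:B\G\to BG$ is spanning.
\end{lem}
\begin{proof}
Let $P\subset\C^s$ be the subspace of all $t$ with $\sum m_it_i=0$ whenever $\sum m_i\kappa_i\in M$. The coordinate $t_i$, as a linear form on $P$, is identified with $\bar\kappa_i$. By \eqref{eq:coh}, the support is
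$$Z=\{(x_1,\ldots,x_s)\mid(\kappa_1(x_1),\ldots,\kappa_s(x_s))\in P\}.$$
Let $I=\{i\mid\bar\kappa_i=0\}$. Remove from $P$ the hyperplanes $t_i=0$ with $i\notin I$, and call the remaining open set $P^\circ$. Its inverse image in $Z$ is
$$Z^\circ=\prod_{i\in I}C_i\times Z_1,\qquad C_i=\{x\in V_i\mid\kappa_i(x)=0\},$$
where $Z_1\subset\bigoplus_{i\notin I}V_i$. Since (E1) fails, $\dim V_i\geq3$ for $i\in I$, and so these cones $C_i$ are irreducible.

Each $\kappa_i$ is a locally trivial fibration over $\C^\times$. Hence $Z_1\to P^\circ$ is a locally trivial fibration with smooth total space and with fibre
$$\prod_{i\notin I}\{x\in V_i\mid\kappa_i(x)=t_i\}.$$
The $i$-th factor is connected if $\dim V_i\geq2$, and consists of two opposite points if $\dim V_i=1$. Since (E2) fails, the factors of rank one give pairwise different hyperplanes in $P$. A small loop around a general point of the hyperplane $t_i=0$ therefore exchanges the two points in the $i$-th factor, and fixes those in the other factors of rank one. So the monodromy is transitive on the components of the fibre. Thus $Z_1$ is connected and smooth, and $Z^\circ$ is irreducible.

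The set $Z^\circ$ is stable under $W_G$, and has nonzero projection to each $V_i$. The $V_i$ are pairwise non-isomorphic irreducible $W_G$-modules. Hence $Z^\circ$ spans their sum.
\end{proof}

\begin{thm}\label{thm:main}
Let $\G=(G,M)$ be a semisimple compact Lie $2$-group.
\begin{enumerate}
\item[\rm(1)] Suppose that $\G$ is not exceptional. Then $[BG,BH]\cong[B\G,BH]$ for every compact connected Lie group $H$. For every semisimple $\G'=(G',M')$ the natural maps give bijections
$$[B\G,B\G']\cong\{h\in[BG,BG']\mid h^*M'\subset M\},\qquad\Out(\G,\G')\cong\Eq(B\G,B\G').$$
\item[\rm(2)] Suppose that $\G$ is exceptional. Then $B\G$ has uncountably many homotopy classes of self-equivalences inducing the identity on rational cohomology. Moreover, some principal $G$-bundle over $B\G$ is not pulled back from $BG$.
\end{enumerate}
In particular, $\Out(\G)\to\Eq(B\G,B\G)$ is an isomorphism if and only if $\G$ is not exceptional.
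\end{thm}
\begin{proof}
(1) By \eqref{eq:coh} and Lemma \ref{lem:span}, Theorem \ref{thm:descent} applies to $q$. This is the first assertion, and Lemma \ref{lem:lift}(i) then gives the description of $[B\G,B\G']$.

Let $f:B\G\to B\G'$ be an equivalence. By Corollary \ref{cor:cover} it covers $B\varphi$, for an isomorphism $\varphi$ unique up to conjugation. Its inverse covers $B\varphi^{-1}$. Lemma \ref{lem:lift}(i), applied to both maps, shows that $\varphi^*M'=M$ and that $f$ is the class induced by $\varphi$. This proves the last bijection.

\medskip
(2) We first find an infinite set $\Pi$ of odd primes, and for $p\in\Pi$ a self-equivalence $e_p$ of $BG_p$, such that
\begin{equation}\label{eq:exotic}
e_p^*\neq\mathrm{id}\ \text{ on }R_G\otimes\Q_p,\qquad e_p^*F-F\in(M)\otimes\Q_p\ \text{ for all }F\in R_G.
\end{equation}
It is enough to check the second condition on generators. We use Theorem \ref{thm:known}(d), and take the identity on the factors that are not mentioned.

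\begin{itemize}
\item Suppose that (E1) holds with $G_i$ of rank one. For any odd $p$, take $\psi^2$ on $(BG_i)_p$. It multiplies $\kappa_i$ by $4$, and $\kappa_i\in(M)$.
\item Suppose that (E1) holds with $G_i$ of rank two. Then $R_{G_i}=\Q[\kappa_i,F_i]$, where $F_i$ has polynomial degree $d\in\{3,4,6\}$. For $p\equiv1\pmod{12}$, take $\psi^\lambda$ with $\lambda\in\Z_p$ a primitive $d$-th root of unity. It fixes $F_i$, and multiplies $\kappa_i\in(M)$ by $\lambda^2\neq1$.
\item Suppose that (E2) holds. For infinitely many $p$ we have $c=\lambda^2$ with $\lambda\in\Z_p^\times$. Combine $\psi^\lambda$ and $\psi^{1/\lambda}$ with the exchange of the two factors, so that $\kappa_i\mapsto c\kappa_j$ and $\kappa_j\mapsto c^{-1}\kappa_i$. Then \eqref{eq:exotic} holds, since $\kappa_i-c\kappa_j\in(M)$.
\end{itemize}

Discard from $\Pi$ the finitely many primes at which $H^4(BG;\Z)/M$ has torsion. For the remaining ones,
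$$M\otimes\Z_p=(M\otimes\Q_p)\cap H^4(BG;\Z_p).$$
By \eqref{eq:exotic}, $e_p^*$ maps this lattice onto itself. By Lemma \ref{lem:lift}(ii), $e_p$ lifts to a self-equivalence $\tilde e_p$ of $B\G_p$. By \eqref{eq:coh} and \eqref{eq:exotic}, the lift induces the identity on $H^*(B\G;\Q_p)$.

For a subset $\Sigma\subset\Pi$, take $\tilde e_p$ at the primes in $\Sigma$ and the identity at all other primes. By Lemma \ref{lem:hasse}, these maps are the completions of one map $f_\Sigma:B\G\to B\G$. It is an equivalence, because it is one at every prime, and it induces the identity on rational cohomology. Different subsets give different homotopy classes, since $e_p$ is recovered from $f_\Sigma$ by \eqref{eq:bar}.

Finally, let $\Sigma$ be nonempty, and suppose that $qf_\Sigma\simeq hq$ for some $h:BG\to BG$. By Proposition \ref{pro:local}, $h^*\otimes\Q_2$ is the identity, whereas $h^*\otimes\Q_p=e_p^*$ is not the identity for $p\in\Sigma$. This is impossible. So the bundle classified by $qf_\Sigma$ does not come from $BG$.

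The last assertion of the theorem follows from (1) and (2), since $\Out(\G)$ is finite.
\end{proof}

\begin{cor}\label{cor:unique}
Let $\G$ be a simply connected compact Lie $2$-group, and suppose that every simple factor of $G$ has rank at least three. If $\G'$ is any compact Lie $2$-group with $B\G'\simeq B\G$, then $\G'$ is equivalent to $\G$.
\end{cor}
\begin{proof}
The space $B\G'$ is 2-connected, so $\G'$ is simply connected too. The kernel of $\alpha:\Lambda^*\to H^4(BG;\Z)$ is a direct summand, say of rank $b$. Hence $\G\simeq\G_0\times[\mathrm{pt}/U(1)^b]$ with $\G_0$ semisimple, and $B\G\simeq B\G_0\times K(\Z^b,3)$.

The integer $b$ is the rank of $\pi_3(B\G)$, and $B\G_0$ is the homotopy fibre of the canonical map $B\G\to K(\pi_3(B\G)/\text{torsion},3)$. The same holds for $\G'$. Thus $b=b'$ and $B\G_0\simeq B\G_0'$. Since $\G_0$ is not exceptional, Theorem \ref{thm:main}(1) gives $\G_0\simeq\G_0'$.
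\end{proof}

\section{String groups and further examples}

\subsection{String and fivebrane groups}

\begin{thm}\label{thm:string}
Let $G$ be a simple, simply connected compact Lie group.
\begin{enumerate}
\item[\rm(1)] If $G$ has rank at least three, then $[B\String(G),B\String(G)]\cong[BG,BG]$ as monoids. Every essential self-map of $B\String(G)$ is the unique lift of a unique map $\psi^k\circ B\varphi$, with $\varphi\in\Out(G)$ and $k\geq1$ prime to $|W_G|$. The group of self-equivalences is $\Out(G)$.
\item[\rm(2)] If $G$ has rank at most two, the group of self-equivalences of $B\String(G)$ is uncountable.
\end{enumerate}
\end{thm}
\begin{proof}
Here $s=1$ and $\bar\kappa_1=0$, so $\String(G)$ is exceptional exactly in rank at most two. Every self-map of $BG$ preserves $M=H^4(BG;\Z)$. Apply Theorem \ref{thm:main} and Theorem \ref{thm:known}(f).
\end{proof}

For $\String(4)$ the level $p_1/2$ is $\pm\kappa_1\pm\kappa_2$, so (E2) holds. The group of self-equivalences of $B\String(n)$ is therefore as follows.
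$$
\begin{array}{c|c|c|c}
n=3,4,5 & n\geq7\text{ odd} & n\geq 6\text{ even},\ n\neq8 & n=8\\ \hline
\text{uncountable} & 1 & \Z/2 & S_3
\end{array}
$$
For $n\geq6$, Theorem \ref{thm:main} also shows that every real or complex vector bundle on $B\String(n)$ is the pullback of a unique vector bundle on $B\Spin(n)$. Real bundles are covered because both spaces are simply connected, so that such bundles are orientable.

\begin{rmk}{\rm
Let $\mathfrak k$ be the Lie algebra of $G$. By \cite{LLS}, the degree zero automorphisms of the string Lie 2-algebra of $\mathfrak k$ are the triples $(A_0,1,\omega)$, with $A_0\in\Aut(\mathfrak k)$ and $\omega$ a 2-cocycle. Their group of components is $\Out(G)$. Thus, in rank at least three, every self-equivalence of $B\String(G)$ is accounted for by an automorphism of the string Lie 2-algebra. In lower rank all but finitely many are not.}
\end{rmk}

\begin{ex}{\rm ({\bf the fivebrane group})
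Let $X$ be the 8-connected cover of $B\Spin(n)$, which classifies fivebrane structures \cite{SSS}. Assume that $n\geq9$, and put $r=\lfloor n/2\rfloor\geq4$. Then $H^*(X;\Q)=R_{\Spin(n)}/(p_1,p_2)$, and the support is
$$Z=\Big\{x\in\C^r\ \Big|\ \sum x_i^2=\sum x_i^4=0\Big\}.$$
At a nonzero point where the two gradients are dependent, all nonzero $x_i^2$ are equal, which contradicts $\sum x_i^2=0$. Hence $Z$ is the cone over a smooth complete intersection of dimension $r-3\geq1$, and is irreducible. It is nonzero and stable under the Weyl group, so it spans $\C^r$.

Theorem \ref{thm:descent} therefore applies. Since $X$ is 8-connected, we obtain
$$[X,X]\cong[X,B\Spin(n)]\cong[B\Spin(n),B\Spin(n)].$$}
\end{ex}

\subsection{Different 2-groups with the same classifying space}

\begin{ex}\label{ex:nonunique}{\rm
Let $G=\SU(2)\times\SU(2)$, with $\kappa_1,\kappa_2$ the two second Chern classes. For an odd prime $\ell$ and $c\in\mathbb F_\ell^\times$, put
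$$M_c=\{a\kappa_1+b\kappa_2\mid b\equiv ca\pmod\ell\},\qquad\G_c=(G,M_c).$$
The group $\Out(G)$ is generated by the exchange of the factors. Hence $\G_c$ and $\G_{c'}$ are equivalent if and only if $c'=c^{\pm1}$.

Suppose now that $c/c'$ is a square in $\mathbb F_\ell$, and choose $\lambda\in\Z_\ell^\times$ with $\lambda^2c'\equiv c$. The self-equivalence $\mathrm{id}\times\psi^\lambda$ of $BG_\ell$ pulls $M_{c'}\otimes\Z_\ell$ back to $M_c\otimes\Z_\ell$. At every other prime the two lattices coincide. By Lemma \ref{lem:lift}(ii), $B\G_c$ and $B\G_{c'}$ are equivalent at every prime. Both are rationally contractible by \eqref{eq:coh}, so Lemma \ref{lem:hasse} gives
$$B\G_c\simeq B\G_{c'}.$$

Letting $c$ run through the squares, we obtain at least $(\ell-1)/4$ pairwise inequivalent compact Lie 2-groups with one classifying space. They also have the same Lie 2-algebra, the sum of two copies of the string Lie 2-algebra of $\mathfrak{su}(2)$. For instance, when $\ell=5$, the 2-groups $\G_1$ and $\G_{-1}$ form such a pair. Thus the hypothesis on the ranks cannot be omitted from Corollary \ref{cor:unique}.}
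\end{ex}

\end{document}
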